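\documentclass[10pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\half}{\tfrac12}
\newcommand{\yr}{y_{\mathrm r}}
\newcommand{\yb}{y_{\mathrm b}}
\newcommand{\slack}{\operatorname{sl}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{titlepage}
\begin{center}
\vspace*{3cm}
{\huge\bf The Ramsey number of mixed-parity\\[12pt] cycles in many colours}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{40mm}
\begin{abstract}
\noindent
We determine the Ramsey number of two even cycles together with any number of long odd cycles. If $n\ge m$ are even and $\ell_1,\dots,\ell_k$ are odd and large in terms of $k$ alone, the largest being $\ell$, then
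$$R(C_n,C_m,C_{\ell_1},\dots,C_{\ell_k})=2^{k-1}\max\{2n+m-4,\ \ell+\half n+\half m-3\}+1.$$
Ferguson proved the case $k=1$ for three lengths growing in fixed proportion. Here the number of colours is arbitrary, the ratios are unrestricted and the even cycles may be short. For three colours we allow the odd cycle to be short as well, and show that the formula holds for all but finitely many triples. The proofs rest on a stability result for weighted families of subcubes.
\end{abstract}
\end{titlepage}
\setcounter{page}{2}

Given graphs $G_1,\dots,G_r$, let $R(G_1,\dots,G_r)$ be the least $N$ such that every colouring of the edges of $K_N$ with colours $1,\dots,r$ has, for some $i$, a copy of $G_i$ in colour $i$. This paper concerns cycles of mixed parity.

Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} treated the case of one long cycle and several fixed ones. For three long cycles, Figaj and \L uczak~\cite{FL} found the asymptotic value for every combination of parities. Ferguson~\cite{DF1,DF2} then proved that
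\begin{equation}\label{ferg}
R(C_n,C_m,C_\ell)=\max\{2n+m-3,\ \ell+\half n+\half m-2\}
\end{equation}
for $n\ge m$ even and $\ell$ odd, when the lengths tend to infinity in fixed proportion. His threshold depends on that proportion. In~\cite{DF3} he obtained the analogous result for one even and two odd cycles.

For long cycles in more colours, Jenssen and Skokan~\cite{JS} extended the three-colour theorem of Kohayakawa, Simonovits and Skokan~\cite{KSS}, showing that the $k$-colour Ramsey number of a sufficiently long odd cycle $C_\ell$ is $2^{k-1}(\ell-1)+1$. They proposed extending their work to mixed parities. We do so for up to two even cycles. Throughout, $C_2$ denotes a single edge, so that forbidding $C_2$ removes a colour.

\begin{thA}
For every $k\ge1$ there exists $\ell_0=\ell_0(k)$ such that, for all even $n\ge m\ge2$ and all odd $\ell_1,\dots,\ell_k\ge\ell_0$, writing $\ell=\max_i\ell_i$,
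$$R(C_n,C_m,C_{\ell_1},\dots,C_{\ell_k})=2^{k-1}\max\{2n+m-4,\ \ell+\half n+\half m-3\}+1.$$
\end{thA}

The cases $k=1$ and $(k,m)=(2,2)$ contain Ferguson's two theorems, now with absolute thresholds. The case $n=m=2$ contains the theorem of Jenssen and Skokan. None of these results is used in the proof, whose main step is a stability result, Theorem~B, stated in Section~\ref{s:stab}.

With three colours, the restriction on the odd cycle can also be removed.

\begin{thC}
There exists $N_0$ such that \eqref{ferg} holds for all even $n\ge m\ge4$ and all odd $\ell\ge3$ with $\max\{n,\ell\}\ge N_0$.
\end{thC}

Some exceptions are unavoidable: $R(C_4,C_4,C_3)=12$ (see~\cite{Rad}), whereas \eqref{ferg} gives $9$.

\section{Lower bounds}\label{s:low}

Call the colours red (for $C_n$), blue (for $C_m$) and $1,\dots,k$ (the \emph{odd colours}), and put
$$M=\max\{2n+m-4,\ \ell+\half n+\half m-3\}.$$
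The constructions are the known ones; see~\cite{DF1,DF3}. For the first, take a red $K_{n-1}$ and add $\half m-1$ vertices all of whose edges are blue. For the second, suppose that $\ell=\ell_1$ and take $K_{\ell-1}$ in colour $1$. Add $\half n-1$ vertices all of whose edges are red, and then $\half m-1$ vertices all of whose edges are blue. Neither colouring contains a forbidden cycle. Joining two copies of such a colouring by an unused odd colour preserves this property. Doubling the first colouring $k$ times, or the second $k-1$ times, shows that the Ramsey number exceeds $2^{k-1}M$. This gives the lower bounds in Theorems~A and~C.

\section{Connected-matching stability result}\label{s:stab}

We first describe a weighted model of a colouring without large connected-matchings. Recording the bipartite components of the odd colours by subcubes is an idea of Jenssen and Skokan~\cite{JS}. The weights come from the use of Tutte's theorem by Figaj and \L uczak~\cite{FL}.

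In Sections~\ref{s:stab}--\ref{s:proofB}, fix an integer $k\ge0$ and reals $a\ge b\ge0$ and $g>0$ with $2g\ge3a+b$. Put
$$s=a+b,\qquad \rho=g+\half s,$$
and note that $g\ge s$, $g\ge\tfrac32a$, $g\ge 2b$ and $\rho\ge2a+b$. The \emph{budget} $\beta_\gamma$ of a colour $\gamma$ is $a$ for red, $b$ for blue and $g$ for each odd colour.

A \emph{subcube} of $\{0,1\}^k$ is obtained by fixing some coordinates and leaving the others \emph{free}. Subcubes of dimension $0$ and $1$ are \emph{points} and \emph{segments}, and the free coordinate of a segment is its \emph{direction}. A coordinate \emph{separates} two subcubes if it is fixed at different values in them. Two subcubes are disjoint exactly when some coordinate separates them.

\begin{definition}
A \emph{pattern} is a finite set $V$ of \emph{types} with the following data. Each type $u$ has a \emph{mass} $|u|>0$ and a subcube $Q(u)$, of dimension $\omega(u)$. The colours \emph{available} at $u$ are red, blue and the free coordinates of $Q(u)$. For each colour $\gamma$, the types at which $\gamma$ is available are partitioned into \emph{classes} and given \emph{weights} $y_\gamma(u)\in\{0,\half,1\}$. Types $u,v$, possibly equal, are \emph{$\gamma$-joined} if they lie in one class of colour $\gamma$ and $y_\gamma(u)+y_\gamma(v)\ge1$. We require that
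\begin{itemize}
\item[(P1)] $\sum_{u\in C}|u|\,y_\gamma(u)\le\beta_\gamma$ for every class $C$ of colour $\gamma$;
\item[(P2)] if $Q(u)\cap Q(v)\ne\emptyset$, then $u$ and $v$ are joined in some colour.
\end{itemize}
\end{definition}

For a set $A$ of types, $|A|$ denotes its total mass. Any subset of a pattern is a pattern. A type is \emph{light} if its weights sum to at most $\half$. Applying (P2) with $v=u$ shows that a light type has weight $\half$ in one colour and $0$ in the others.

\begin{thB}
Every pattern satisfies $|V|\le2^k\rho$. If equality holds, then $\{0,1\}^k$ has a partition into points and segments $Q_1,\dots,Q_q$, and $V$ has a partition $V_1,\dots,V_q$, such that $Q(u)\subseteq Q_j$ for $u\in V_j$ and $|V_j|=2^{\dim Q_j}\rho$. Furthermore, for each $j$ there are a colour $\gamma_j$ and sets $L_j\subseteq K_j\subseteq V_j$ such that:
\begin{itemize}
\item[(i)] every type in $K_j$ has cube $Q_j$; every type in $L_j$ is light, is joined to no type outside $V_j$, and is joined to each type of $K_j$ in colour $\gamma_j$ only;
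\item[(ii)] if $Q_j$ is a point, then $\rho=2a+b$, the colour $\gamma_j$ is red or blue and has budget $a$, $L_j=K_j$ and $|K_j|=2a$;
\item[(iii)] if $Q_j$ is a segment, then $\gamma_j$ is its direction, $|K_j|=2g$ and $|L_j|\ge2g-b$; if also $a>0$, there are sets $L_j'\subseteq L_j$ and $H_j\subseteq V_j\setminus K_j$, with $|L'_j|\ge g$ and $|H_j|=a$, such that each type of $L'_j$ is joined to each type of $H_j$ in red only.
\end{itemize}
\end{thB}

\section{Definitions and tools}\label{s:tools}

We begin with the results that we quote. The first combines the Regularity Lemma with \L uczak's embedding argument~\cite{Luc}; see the proof of~\cite[Lemma~3]{FL}.

\begin{lemma}\label{l:reg}
For all $r\ge1$ and $\eta>0$ there is $t_0$ such that every $r$-colouring of $K_N$, with $N\ge t_0$, has the following property. There are $t$ disjoint clusters of equal size, with $1/\eta\le t\le t_0$, covering all but $\eta N$ vertices, and for each colour $\gamma$ there is a graph $\mathcal G_\gamma$ on the clusters such that:
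\begin{itemize}
\item[(i)] all but $\eta N^2$ edges of colour $\gamma$ join clusters adjacent in $\mathcal G_\gamma$;
\item[(ii)] if a component of $\mathcal G_\gamma$ has a matching with $\nu$ edges, then colour $\gamma$ contains cycles of all even lengths between $t_0$ and $(2\nu/t-\eta)N$, and also of all odd lengths in this range if the component is not bipartite.
\end{itemize}
\end{lemma}

\begin{lemma}[{\cite[Lemma~7]{FL}}, restated]\label{l:tutte}
If a graph on at most $t$ vertices has matching number $\nu$, then its vertices can be given weights $y\in\{0,\half,1\}$, of sum at most $\nu+\sqrt t$, so that $y(u)+y(v)\ge1$ for all but at most $t^{3/2}$ edges $uv$.
\end{lemma}

\begin{theorem}\label{t:classical}
Let $G$ be a graph on $N\ge3$ vertices, with degrees $d_1\le\dots\le d_N$.
\begin{itemize}
\item[(i)] {\rm\cite{Chv}} If $d_j>j$ for all $j<\half N$, then $G$ is Hamiltonian.
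\item[(ii)] {\rm\cite{Bondy}} If $G$ is Hamiltonian and $e(G)>N^2/4$, then $G$ has cycles of all lengths $3,\dots,N$.
\item[(iii)] {\rm\cite{CE}} If $G$ is $2$-connected and has no three independent vertices, then $G$ is Hamiltonian.
\item[(iv)] {\rm\cite{BS}} If $h\ge2$ and $e(G)>100hN^{1+1/h}$, then $G$ contains $C_{2h}$.
\end{itemize}
\end{theorem}

By (iv), a graph with no $C_{2h}$, where $h=o(N)$, has $o(N^2)$ edges. We also use the following greedy observation. If $p$ vertices outside a set $Y$ can be ordered cyclically so that consecutive ones have at least $p$ common neighbours in $Y$, then the graph contains $C_{2p}$.

\begin{lemma}\label{l:bip}
Let $p\ge r\ge1$, and let $X,Y$ be disjoint vertex sets with $|X|=p+r-1$ and $|Y|\ge10^4p$. If every vertex of $X$ sends at least $0.99|Y|$ red or blue edges to $Y$, then there is a red $C_{2p}$ or a blue $C_{2r}$.
\end{lemma}

\begin{proof}
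If $p\le3$, then at least $0.95|Y|$ vertices of $Y$ send only red and blue edges to $X$. Three of them do so identically, giving a red $K_{p,3}$ or a blue $K_{r,3}$. So let $p\ge4$, and suppose that there is no blue $C_{2r}$. Form a graph $F$ on $X$ by joining vertices with at least $p$ common red neighbours in $Y$. It suffices to find a cycle of length $p$ in $F$.

For $Y'\subseteq Y$ with $|Y'|\ge0.48|Y|$, call $x\in X$ \emph{$Y'$-red} if it has fewer than $0.501|Y'|$ blue neighbours in $Y'$. Two vertices which are not $Y'$-red have at least $r$ common blue neighbours, so at least $p$ vertices are $Y'$-red. Each of these has at least $0.499|Y'|-0.01|Y|\ge0.47|Y'|$ red neighbours in $Y'$, so no three are independent in $F$. By Theorem~\ref{t:classical}(iii), it suffices to find, for some $Y'$, a set of $p$ vertices which are $Y'$-red and induce a $2$-connected subgraph of $F$.

Take $p$ vertices which are $Y$-red. If they fail, they include $x_1,x_2,x_3$ with $x_3$ adjacent in $F$ to neither $x_1$ nor $x_2$. Let $Y'$ be $Y$ without the red neighbours of $x_3$, so that $|Y'|\le0.511|Y|$. Both $x_1$ and $x_2$ have at least $0.489|Y|-p\ge0.488|Y|\ge0.95|Y'|$ red neighbours in $Y'$. Hence they are $Y'$-red and adjacent to all other $Y'$-red vertices. Any $p$ such vertices including $x_1,x_2$ will do.
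\end{proof}

The remaining lemmas concern patterns. A type of $\gamma$-weight $1$ is a \emph{$\gamma$-hub}, and a red or blue hub is an \emph{even hub}. A type is \emph{passive} if its red and blue weights $\yr,\yb$ are both $0$. Two types are \emph{linked} if they are red- or blue-joined. Let $I(u)=\{v:Q(u)\cap Q(v)\ne\emptyset\}$.

\begin{lemma}\label{l:light}
If $u$ is light, with weight $\half$ in colour $\gamma$, then the types joined to $u$ have mass at most $2^{\omega(u)}\rho$. In particular, $|I(u)|\le2^{\omega(u)}\rho$. If $|I(u)|=2^{\omega(u)}\rho$, then:
\begin{itemize}
\item[(i)] either $\omega(u)=0$, $\beta_\gamma=a$ and $\rho=2a+b$, or $Q(u)$ is a segment of direction $\gamma$;
\item[(ii)] the neighbourhoods of $u$ in the available colours partition $I(u)$;
\item[(iii)] the $\gamma$-neighbourhood has mass $2\beta_\gamma$ and $\gamma$-weight $\half$ throughout, and for every other available colour $\alpha$ the $\alpha$-neighbourhood consists of $\alpha$-hubs of total mass $\beta_\alpha$.
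\end{itemize}
\end{lemma}

\begin{proof}
The $\gamma$-neighbours of $u$ have positive $\gamma$-weight, and its $\alpha$-neighbours are $\alpha$-hubs. By (P1), their total mass is at most $s+\omega(u)g+\beta_\gamma$. For $\omega(u)=0$ this is at most $2a+b\le\rho$. For $\omega=\omega(u)\ge1$ it is at most $s+(\omega+1)g\le2^\omega\rho$, where equality requires $\omega=1$ and $\beta_\gamma=g>a$. The statements follow.
\end{proof}

\begin{lemma}\label{l:pair}
Let $A,A'$ be disjoint and non-empty, with every type of $A$ $\gamma$-joined to every type of $A'$. If $|A|>\beta_\gamma$, then $|A'|\le\beta_\gamma$, and equality forces $y_\gamma=0$ on $A$.
\end{lemma}

\begin{proof}
With $\theta=\min_Ay_\gamma$, we have $\theta|A|+(1-\theta)|A'|\le\beta_\gamma$. So $|A'|\ge\beta_\gamma$ forces $\theta=0$ and $|A'|=\beta_\gamma$. Then $A'$ consists of hubs and exhausts the budget.
\end{proof}

For a red class $R$ and a blue class $B$, call $R\cap B$ a \emph{cell} and put $\phi=\yr1_R+\yb1_B$. Then
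\begin{equation}\label{phi}
\sum_v|v|\,\phi(v)\le s.
\end{equation}
If $u\in R\cap B$ is not an even hub, then $\phi\ge\half$ on all types linked to $u$. If $u$ is passive, then $\phi\ge1$ on them, so they have mass at most $s$.

Suppose that two types share a red class but not a blue one. Then any type sharing a red or blue class with each of them lies in that red class. Consequently, if every two types of a set share a red or blue class, the whole set lies in one class.

The next lemma is a relative of the lemmas on graphs with holes in~\cite{FL,DF2}.

\begin{lemma}\label{l:parts}
Let $U$ be a set of types with $|U|>2s$, partitioned so that types in different parts are linked. Then some part $P$ has $|U\setminus P|\le s$, where either the inequality is strict or $P$ contains a passive type. In particular, $|P|>s$.
\end{lemma}

\begin{proof}
A part containing a passive type will do. So assume that there are no passive types in $U$; in particular, $s>0$.

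Suppose first that $U$ lies in one class of colour $\alpha$, where $\{\alpha,\alpha'\}=\{\text{red},\text{blue}\}$. The types of $\alpha$-weight $0$ have mass greater than $2s-2\beta_\alpha=2\beta_{\alpha'}$, and they have positive $\alpha'$-weight. So $\beta_{\alpha'}>0$, and two of them lie in different $\alpha'$-classes. These two are not linked, so lie in one part $P$. Every type outside $P$ is $\alpha$-joined to one of them and is therefore an $\alpha$-hub. Thus $|U\setminus P|\le\beta_\alpha<s$.

Otherwise there are $u\in R\cap B'$ and $v\in R'\cap B$, where $R\ne R'$ are red classes and $B\ne B'$ are blue classes. They lie in one part $P$, and $U\setminus P\subseteq(R\cap B)\cup(R'\cap B')$.

Suppose that $U\setminus P$ lies in one of these cells, say $R\cap B$. If it contains a type which is not an even hub, then $\phi\ge\half$ on all of $U$, contradicting \eqref{phi}. So $\phi\ge1$ on $U\setminus P$ and $|U\setminus P|\le s$. Equality would give $\yr(u)=\yb(v)=0$ and hence $\phi=2$ on $U\setminus P$, again contradicting \eqref{phi}.

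Finally, suppose that $U\setminus P$ meets both cells. Then it is a single part $P'$, and $P$ lies in the cells of $u$ and $v$. Splitting by cells gives $P=P_1\cup P_2$ and $P'=P_1'\cup P_2'$, with $P_i$ completely joined to $P_j'$ in red for $i=j$ and in blue for $i\neq j$. By symmetry, assume that $|P|>s$ and $|P_1|\ge|P_2|$, and suppose that $|P'|\ge s$. We apply Lemma~\ref{l:pair} repeatedly. As $|P_1|>\half s\ge b$, we have $|P_2'|\le b$ and so $|P_1'|\ge a$. If $|P_1|\le a$, then $|P_2|>b$, whence $a\le|P_1'|\le b<|P_1|$, which is absurd. So $|P_1|>a$, giving $|P_1'|=a$ and $|P_2'|=b$. Then the types in $P_1$ are passive, a contradiction.
\end{proof}

\begin{lemma}\label{l:clique}
Let $X\subseteq U$, with $|U|>2a$. Suppose that every type of $X$ has $\yr+\yb\ge1$ and is linked to every type of $U$. Then $|X|\le s$. If some type of $X$ is not an even hub, then $|U|+|X|\le2s$.
\end{lemma}

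\begin{proof}
We find classes $R,B$ such that each type of $X$ lies in $R\cap B$, or is a red hub in $R$, or is a blue hub in $B$. This is trivial if $X$ lies in one cell. Otherwise $X$ lies in one class of some colour $\alpha\in\{\text{red},\text{blue}\}$ and meets two classes of the other, so all of $U$ lies in this $\alpha$-class. As $|U|>2a$, some $z\in U$ has $y_\alpha(z)=0$, and the classes of $z$ will do.

Now $\phi\ge1$ on $X$. If some type of $X$ is not an even hub, it lies in $R\cap B$, so $\phi\ge\half$ on $U$. Both conclusions follow from \eqref{phi}.
\end{proof}

\section{Proof of the stability result}\label{s:proofB}

Lemma~\ref{l:light} controls the neighbourhoods of light types. The main task is to show that patterns without them are too small.

\begin{proposition}\label{p:main}
If a non-empty pattern $V$ has no light type and its cubes cover exactly $\kappa$ points, then $|V|<\rho\kappa$.
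\end{proposition}

Take a counterexample with as few types as possible. The cubes of $V\setminus I(u)$ cover at most $\kappa-2^{\omega(u)}$ points, so minimality gives
\begin{equation}\label{mindeg}
|I(u)|\ge2^{\omega(u)}\rho\qquad\text{for all }u\in V.
\end{equation}

For a segment $e$, let $W_e$ be the set of types with cube $e$. Call $e$ \emph{special} if some class $C$, in the colour given by the direction of $e$, has $|C\cap W_e|>s$. For each special $e$, fix such a class and define
$$D=\{v:Q(v)\cap e\ne\emptyset\},\qquad A=\{v:Q(v)\subseteq e\},\qquad O=D\setminus C,\qquad Y=A\setminus C.$$
Let $S,T,Z$ be the sets of types in $C\cap W_e$ with weight $1,\half,0$ in this colour. Write $\sigma,\tau,\zeta,h$ for the masses of $S,T,Z,Y$. Thus
$$|A|=\sigma+\tau+\zeta+h,\qquad\sigma+\half\tau\le g,\qquad|D|\ge2g+s,$$
the last by \eqref{mindeg}.

\begin{claim}\label{c:special}
Special segments are pairwise disjoint, and each has the following properties:
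\begin{itemize}
\item[(i)] $h\le|O|\le s$, and every type of $Y$ is linked to every type of $C\cap D$;
\item[(ii)] $\zeta\le s$, and every type of $Y\cup Z$ is an even hub;
\item[(iii)] either $\tau+\zeta\le s$, or both $\sigma+\tau\le s$ and $|A|\le\sigma+2s$.
\end{itemize}
\end{claim}

\begin{proof}
By (P2), every type of $C\cap W_e$ is linked to every type of $O$, so $|O|\le s$ by Lemma~\ref{l:parts}. If $e'\ne e$ meets $e$, then $W_{e'}\subseteq O$, so $e'$ is not special. The cube of any type in $C\cap D$ contains $e$, so (P2) gives the rest of (i).

Let $u\in Y$. It is linked to all of $C\cap D$, which has mass at least $2g>s$, so $u$ is not passive. If $u$ were not an even hub, then for its cell we would have $\phi\ge\half$ on $(C\cap D)\cup\{u\}$. This contradicts \eqref{phi}, since $g\ge s$.

Next, let $U$ be $D$ without the hubs of the class $C$. Then $|U|\ge g+s$, which is greater than $2a$ and at least $2s$. The types of $Z$ are linked to all of $U$ and, not being light, have $\yr+\yb\ge1$. Lemma~\ref{l:clique} now completes (ii).

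For (iii), let $E$ be $D$ without the types of positive weight in $C$. By (P1), at most $2g-\sigma$ mass is removed, so $|E|\ge s+\sigma$. Also $Y\cup Z\subseteq E$. If $\tau+|E|\le2s$, the second alternative follows. Otherwise apply Lemma~\ref{l:parts} to the parts $T$, $Z$ and $E\setminus Z$. The resulting part is not $Z$, as $\zeta\le s$. Nor is it $T$, since $|E|\ge s$ and a passive type in $T$ would be light. So it is $E\setminus Z$, and $\tau+\zeta\le s$.
\end{proof}

We now orient the joins fractionally. If $u$ and $v$ are $\gamma$-joined, let $f_\gamma(u,v)$ be $1$, $\half$ or $0$ according as $y_\gamma(u)$ is less than, equal to or greater than $y_\gamma(v)$. Otherwise let $f_\gamma(u,v)=0$. For $\gamma$-joined types, $f_\gamma(u,v)\le y_\gamma(v)$, and $f_\gamma(u,v)\le\half y_\gamma(v)$ if $u$ is a $\gamma$-hub. Hence $\sum_v|v|f_\gamma(u,v)$ is at most $\beta_\gamma$, and at most $\half\beta_\gamma$ for a $\gamma$-hub.

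If $u$ lies in the set $Y$ of a special segment $e$, put
$$Q'(u)=e,\qquad f(u,v)=f_{\rm red}(u,v)+f_{\rm blue}(u,v)+1_O(v)-\half1_Y(v).$$
For all other $u$, put $Q'(u)=Q(u)$ and $f(u,v)=\sum_\gamma f_\gamma(u,v)$. The new cubes cover the same $\kappa$ points, and
\begin{equation}\label{cover}
f(u,v)+f(v,u)\ge1\qquad\text{whenever }Q'(u)\cap Q'(v)\ne\emptyset.
\end{equation}
Indeed, this is (P2) unless, say, $u\in Y$. In that case $v\in D$, because special segments are disjoint. Then either $v\in O$, and the last two terms of $f$ suffice, or $v\in C\cap D$ and $v$ is linked to $u$.

Let $\omega'(u)=\dim Q'(u)$ and $d(u)=\sum_v|v|f(u,v)$. Define the \emph{slack} of $u$ by
$$\slack(u)=s+\omega'(u)g-d(u),$$
and write $\slack(X)=\sum_{u\in X}|u|\slack(u)$. Slacks are non-negative, and a $\gamma$-hub outside the sets $Y$ has slack at least $\half\beta_\gamma$. For $u\in Y$, Claim~\ref{c:special} gives $d(u)\le(s-\half b)+(s-\half h)$. Since $g-s\ge\half(a-b)$, we get $\slack(u)\ge\half(a+h)$.

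Spread the mass of each type $u$ uniformly over $Q'(u)$, and let $\lambda_c$ be the total mass placed at the point $c$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_c\lambda_c^2\ge|V|^2/\kappa\ge\rho|V|.
\end{equation}
On the other hand, $\sum_c\lambda_c^2=\sum|u||v|\,2^{-j(u,v)}$. Here the sum is over ordered pairs whose new cubes meet, and $j(u,v)$ counts the coordinates free in at least one of these cubes. Put $p(u)=2^{1-\max\{2,\omega'(u)\}}$. By \eqref{cover},
\begin{equation}\label{kernel}
2^{-j(u,v)}\le\half\big(p(u)f(u,v)+p(v)f(v,u)\big)+
\begin{cases}\tfrac34&\text{if }j(u,v)=0,\\ \tfrac14&\text{if }j(u,v)=1,\\ 0&\text{if }j(u,v)\ge2.\end{cases}
\end{equation}
When summed, the first term contributes at most $\sum_u|u|\,p(u)d(u)$. If $\omega'=\omega'(u)\ge2$, then $p(u)d(u)\le2^{1-\omega'}(s+\omega'g)\le\rho$. If $\omega'=1$, then $p(u)d(u)=\rho-\half g-\half\slack(u)$. If $\omega'=0$, then $p(u)d(u)=\rho-g-\half\slack(u)$.

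Call a point \emph{ordinary} if it lies in no special segment. For an ordinary point $c$, let $X$ be the set of types with cube $\{c\}$, and put $x=|X|$ and $w=\sum_{e\ni c}|W_e|$. The preceding estimates bound $\sum_c\lambda_c^2-\rho|V|$ by a sum of the following terms:
\begin{itemize}
\item $\tfrac14|A|^2-\half g|A|-\half\slack(A)$ for each special segment;
\item $\tfrac14|W_e|^2-\half g|W_e|$ for each other segment $e$;
\item $\tfrac34x^2+\half xw-gx-\half\slack(X)$ for each ordinary point.
\end{itemize}
Divide each term of the second kind equally between the two ends of $e$. If an end lies in a special segment, then $|W_e|\le s$ by Claim~\ref{c:special}(i), so its share is at most $0$. Therefore
\begin{equation}\label{total}
\sum_c\lambda_c^2-\rho|V|\le\tfrac14\sum_{e\text{ special}}\Psi_e+\tfrac18\sum_{c\text{ ordinary}}\Phi_c,
\end{equation}
where
$$\Psi_e=|A|^2-2g|A|-2\slack(A),\qquad \Phi_c=w^2+4xw+6x^2-2gw-8gx-4\slack(X).$$
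We show that none of these terms is positive.

\subsection*{Case A: {\rm Special segments.}}

Put $\delta=|A|-2g$. If $\delta\le0$, then $\Psi_e\le0$ without using any slack. So let $\delta>0$. The slacks of $S$, $Z$ and $Y$ give $2\slack(A)\ge g\sigma+b\zeta+(a+h)h$, so it suffices to prove that
\begin{equation}\label{goal}
|A|\delta\le g\sigma+h^2+ah+b\zeta.
\end{equation}

Suppose that $\tau+\zeta\le s$. From $\delta\le\half\tau+\zeta+h-g$ and $h\le s\le g$, we obtain $\delta\le h-\half\tau$ and $\delta\le\zeta+\half\tau$. Hence
$$|A|\delta\le\sigma\delta+h\delta+(a+b)\delta\le g\sigma+h^2+a(h-\half\tau)+b(\zeta+\half\tau),$$
which gives \eqref{goal}, as $a\ge b$.

Otherwise, Claim~\ref{c:special}(iii) gives $\delta\le\sigma$ and $\delta\le\zeta+h-s\le\min\{\zeta,h\}$. Then $(\sigma+\tau)\delta\le g\sigma$, $h\delta\le h^2$ and $\zeta\delta\le(a+b)\delta\le ah+b\zeta$, and \eqref{goal} follows again.

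Note that $\delta\le h$ in both cases.

\subsection*{Case B: {\rm Ordinary points.}}

Let $U=X\cup\bigcup_{e\ni c}W_e$, so that $|U|=x+w$. If $|U|\le2a$, then $|U|\le\tfrac43g$ and
$$w^2+4xw+6x^2\le|U|(w+6x)\le2gw+8gx.$$
So $\Phi_c\le0$ without using any slack.

Suppose that $|U|>2a$. The types of $X$ are linked to all of $U$ and are not light, so Lemma~\ref{l:clique} gives $x\le s$. We use the identity
$$w^2+4xw+6x^2=|U|(w+3x)+3x^2.$$
If some type of $X$ is not an even hub, then $|U|\le2s-x$ by the same lemma. The right-hand side is then at most $2sw+6sx$, so $\Phi_c\le0$.

Otherwise $4\slack(X)\ge2bx$. Partition $U$ into $X$ and the sets $C\cap W_e$, where $e\ni c$ and $C$ is a class in the colour given by the direction of $e$. Types in different parts are linked. As $c$ is ordinary, each part has mass at most $s$, so $|U|\le2s$ by Lemma~\ref{l:parts}. The right-hand side of the identity is at most $2sw+9sx$. Since $9s\le12a+6b\le8g+2b$, again $\Phi_c\le0$.

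\subsection*{The case of equality}

By \eqref{cs} and \eqref{total}, equality holds in all of our estimates. From \eqref{kernel} with $v=u$, we get $f(u,u)=\half$ for every type $u$. A type in one of the sets $Y$ is an even hub and so has $f(u,u)\ge1$. Hence all these sets are empty, and $\delta\le0$ for every special segment.

It also follows that each type has positive weight in only one colour. Not being light, it is a hub in that colour, and so has positive slack. But the only slack that we have used is that of the sets $X$ at ordinary points with $|U|>2a$. Thus every type lies in such a set. At such a point we then have $w=0$ and $|U|=x\le s\le2a$. This contradiction proves Proposition~\ref{p:main}. \qed

\begin{proof}[Proof of Theorem B]
Choose a maximal family $u_1,\dots,u_q$ of light types with pairwise disjoint cubes $Q_1,\dots,Q_q$. Let $V_j=I(u_j)$ and $V'=V\setminus\bigcup_jV_j$. The pattern $V'$ has no light type, and its cubes avoid every $Q_j$. Lemma~\ref{l:light} and Proposition~\ref{p:main} give $|V|\le2^k\rho$.

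Suppose that equality holds. Then $V'$ is empty, the $Q_j$ partition $\{0,1\}^k$, the $V_j$ are disjoint, and equality holds in Lemma~\ref{l:light} for every $u_j$. In particular, each type of $V_j$ has its cube inside $Q_j$. Let $\gamma_j$ be the colour in which $u_j$ has weight $\half$, let $K_j$ be the $\gamma_j$-neighbourhood of $u_j$, and let $L_j$ consist of the light types in $K_j$. Every $v\in K_j$ has cube $Q_j$, so $I(v)=V_j$, and its $\gamma_j$-neighbourhood is $K_j$. Applying Lemma~\ref{l:light} to the types of $L_j$ gives (i).

Let $Q_j$ be a point, and let $\alpha$ be the colour among red and blue other than $\gamma_j$. The set $V_j\setminus K_j$ consists of $\alpha$-hubs which exhaust the budget of one class. Each $v\in K_j$ is $\alpha$-joined to all of them, so $y_\alpha(v)=0$. (If there are none, then $\beta_\alpha=0$ and this is automatic.) This proves (ii).

Let $Q_j$ be a segment, and let $R,B$ be the red and blue classes of $u_j$. Then $V_j\setminus K_j$ is the disjoint union of a set $H_{\rm r}$ of red hubs exhausting the budget of $R$ and a set $H_{\rm b}$ of blue hubs exhausting that of $B$. Each type of $K_j$ is linked to all of them. If $a=0$, then all types are passive and $L_j=K_j$. If $a>b=0$, then $K_j\subseteq R$, so again $L_j=K_j$, and we take $L_j'=K_j$ and $H_j=H_{\rm r}$.

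So let $b>0$. The types in $K_j\cap R\cap B$ are passive, hence light. A type $v\in K_j\setminus R$ is blue-joined to all of $H_{\rm r}$. It cannot lie in $B$, where only $H_{\rm b}$ has positive blue weight. Similarly, a type in $K_j\setminus B$ cannot lie in $R$. Thus $K^*=K_j\setminus(R\cap B)$ is completely blue-joined to $H_{\rm r}$ and completely red-joined to $H_{\rm b}$. If $|K^*|>b$, then Lemma~\ref{l:pair} shows that $a=b$ and that the types of $K^*$ are passive. In either case $|L_j|\ge2g-b$. For $(L_j',H_j)$ take $(K_j\setminus K^*,H_{\rm r})$ if $|K^*|\le g$, and $(K^*,H_{\rm b})$ otherwise. The joins between these sets are red only, by Lemma~\ref{l:light}(ii). This proves (iii).
\end{proof}

\section{Proof of the main result -- Part I}\label{s:A}

Suppose that Theorem~A fails for some $k$. By Section~\ref{s:low}, there is a sequence of parameters with $\min_i\ell_i\to\infty$ and, for each, a colouring of $K_N$ with no forbidden cycle, where $N=2^{k-1}M+1$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. Let
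$$a=\lim\frac n{2N},\qquad b=\lim\frac m{2N},\qquad\rho=2^{-k},\qquad g=\rho-\half(a+b).$$
The definition of $M$ gives $2g\ge3a+b$, $g>0$ and $\ell\le(2g+o(1))N$. We allow $a$ and $b$ to be zero.

The first step is to extract a pattern. Small components are merged to keep it finite; Ai and Yin~\cite{AY} use the same device for bipartite Ramsey numbers.

\begin{claim}\label{c:pattern}
There are a pattern $V$ with $|V|=1$ and disjoint vertex sets $\wt u$, for $u\in V$, of sizes $(|u|+o(1))N$, with the following property:
\begin{itemize}
\item[$(*)$] every vertex of $\wt u$ sends $o(N)$ edges of colour $\gamma$ to $\wt v$, unless $u$ and $v$ are $\gamma$-joined or $\gamma$ is an odd colour separating $Q(u)$ and $Q(v)$.
\end{itemize}
\end{claim}

\begin{proof}
Apply Lemma~\ref{l:reg}, with $\eta\to0$ so slowly that $t_0$ is at most $N$ and at most the forbidden length in every colour of positive budget. Fix a bipartition of each bipartite component of each $\mathcal G_i$, for $1\le i\le k$. Give each cluster a subcube as follows: coordinate $i$ is $0$ or $1$ according to the side of the cluster if its component in $\mathcal G_i$ is bipartite, and is free otherwise.

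A colour of budget zero has $o(N^2)$ edges. Give it a single class with all weights $0$.

Now let $\beta=\beta_\gamma>0$. Consider the components of $\mathcal G_\gamma$, only the non-bipartite ones if $\gamma$ is an odd colour. Each has matching number at most $(\beta+o(1))t$. Make each component with more than $\beta t$ clusters a class, weighted by Lemma~\ref{l:tutte}. Group the other components into classes of at most $2\beta t$ clusters, all but at most one having more than $\beta t$, and give these clusters weight $\half$. There are at most $1+1/\beta$ classes, each of total weight at most $(\beta+o(1))t$.

The type of a cluster is its subcube together with its classes and weights. There are boundedly many possible types, so we may assume that the proportion of clusters of each type $u$ converges to a limit $|u|$. Discard the types with $|u|=0$, and let $\wt u$ be the union of the clusters of type $u$. Then (P1) holds. In each situation covered by $(*)$, there are $o(N^2)$ edges of colour $\gamma$ between $\wt u$ and $\wt v$. Deleting $o(N)$ vertices from these sets therefore gives $(*)$. Since every pair of vertices has a colour, $(*)$ implies (P2).
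\end{proof}

As $|V|=2^k\rho$, we have the structure described in Theorem~B. For a set $A$ of types, write $\wt A=\bigcup_{u\in A}\wt u$. The next two claims show that every vertex, including those that were discarded, can be placed with one of the sets $\wt L_j$.

\begin{claim}\label{c:path}
Suppose that coordinate $i$ is not free in $Q_j$. Then any two vertices of $\wt L_j$ are joined by a path of colour $i$ of each even length from $2$ to $\ell_i$. Its interior can be chosen to avoid any bounded set of vertices.
\end{claim}

\begin{proof}
Change coordinate $i$ of a point of $Q_j$, and let $Q_{j'}$ contain the resulting point. Then $i$ is the only coordinate separating $Q_j$ and $Q_{j'}$. Let $F_j=V_j$ if $Q_j$ is a point, and $F_j=L_j$ otherwise. All types in $F_j$ have cube $Q_j$. Moreover, $|L_j|\ge g$ and $|F_j|>g$: for a point, $g=\half(3a+b)\le2a$ and $a>0$, while for a segment $2g-b>g$. The same holds for $j'$. By $(*)$ and Theorem~B(i), in each of the pairs $(\wt L_j,\wt F_{j'})$ and $(\wt F_j,\wt L_{j'})$, every vertex is joined in colour $i$ to all but $o(N)$ vertices on the other side.

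A path of length $2h\le\ell_i$ needs at most $h+1\le(g+o(1))N$ vertices on each side. If $h\le\half gN$, we build it greedily between $\wt L_j$ and $\wt L_{j'}$. Otherwise fix a small constant $\theta>0$. First alternate between $\wt L_j$ and $\wt F_{j'}\setminus\wt L_{j'}$, using $\lfloor\theta N\rfloor$ vertices of the latter set. Then do likewise between $\wt L_{j'}$ and $\wt F_j\setminus\wt L_j$. Either stage is omitted if the corresponding difference of sets is empty. Continue between $\wt L_j$ and $\wt L_{j'}$, finishing through a common neighbour of the current vertex and the target. Each set in use always has $\Omega(N)$ unused vertices, so every step is possible.
\end{proof}

Let $\eps=a/20$ if $a>0$, and $\eps=g/200$ if $a=0$. Say that a vertex is \emph{attached to $j$} if at most $\eps N$ of its edges to $\wt L_j$ have colours other than red, blue and $\gamma_j$.

\begin{claim}\label{c:attach}
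Every vertex is attached to some $j$.
\end{claim}

\begin{proof}
Suppose that $v$ is not. Then, for each $j$, it sends an edge of some odd colour $i(j)$, not free in $Q_j$, to a vertex $x_j\in\wt L_j$. Colour each pair $jj'$ with a most frequent colour between $\wt L_j$ and $\wt L_{j'}$. By $(*)$, this is an odd colour separating $Q_j$ and $Q_{j'}$. Let $\Gamma_i$ be the graph on $\{1,\dots,q\}$ formed by the pairs of colour $i$.

Suppose that $i(j)=i(j')=i$, that $j$ and $j'$ lie in one component of $\Gamma_i$, and that $i$ separates $Q_j$ and $Q_{j'}$. Then $\Gamma_i$ contains a path from $j$ to $j'$ of odd length $r<q$. Represent its edges by disjoint edges of colour $i$ between the corresponding sets $\wt L$, avoiding $v$, $x_j$ and $x_{j'}$. Together with $x_j$ and $x_{j'}$, this marks two vertices in each of $r+1$ sets. By Claim~\ref{c:path}, join $r$ of these pairs by paths of length $2$, and then the last by a path of length $\ell_i-3r-2$, all disjoint and avoiding $v$. With $x_jvx_{j'}$, this forms a $C_{\ell_i}$ in colour $i$, a contradiction.

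So, within each component of $\Gamma_i$, the cubes $Q_j$ with $i(j)=i$ agree in coordinate $i$. If their common value is $0$, flip coordinate $i$ in every cube of that component. Do this for all $i$ and all components. The cubes keep their dimensions and remain pairwise disjoint, since each pair is still separated by its colour. Hence they still cover $\{0,1\}^k$. But the $j$th cube now has coordinate $i(j)$ equal to $1$, so none contains the origin, a contradiction.
\end{proof}

\begin{claim}\label{c:count}
The number of vertices attached to $j$ is at most $n+\half m-2$ if $Q_j$ is a point, and at most $\ell+\half n+\half m-3$ if $Q_j$ is a segment.
\end{claim}

\begin{proof}
Let $n_j$ be the forbidden length in colour $\gamma_j$, so that $n_j\le|\wt K_j|+o(N)$. Let $U$ consist of $\wt K_j$ and all vertices sending at least $\eps N$ edges of colour $\gamma_j$ to $\wt L_j$.

Suppose that $|U|\ge n_j$. Choose $U'$ with $\wt K_j\subseteq U'\subseteq U$ and $|U'|=\max\{n_j,|\wt K_j|\}$, and consider colour $\gamma_j$ on $U'$. By $(*)$ and $|L_j|\ge\tfrac34|K_j|$, the vertices of $\wt K_j$ have degree at least $(\tfrac34-o(1))|U'|$. The remaining $o(N)$ vertices have degree at least $\eps N$. Theorem~\ref{t:classical}(i) and (ii) give a cycle of length $n_j$. Hence $|U|\le n_j-1$.

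Let $X$ be the set of vertices outside $U$ which are attached to $j$.

Suppose that $Q_j$ is a point, and let $\{n_j,n_j'\}=\{n,m\}$. Each vertex of $X$ is joined to all but $2\eps N$ vertices of $\wt K_j$ in the other of the colours red and blue. Any two have at least $(1.8a-o(1))N>\half n$ common neighbours there. So $|X|\le\half n_j'-1$, and $|U|+|X|\le n+\half m-2$.

Suppose that $Q_j$ is a segment. We must show that $|X|\le\half n+\half m-2$. If $a=0$, then $n=o(N)$ and $L_j=K_j$, so this follows from Lemma~\ref{l:bip} with $Y=\wt K_j$.

If $a>0$, let $X_1$ be the set of all vertices outside $\wt K_j$ with at least $\eps N$ red neighbours in $\wt L'_j$. It contains $\wt H_j$, which has $\half n+o(N)$ vertices, each joined in red to all but $o(N)$ vertices of $\wt L_j'$. Also $|\wt L_j'|\ge(1.5a-o(1))N$. If $|X_1|\ge\half n$, choose $\half n$ of its vertices, all but $o(N)$ from $\wt H_j$. Order them cyclically so that no two of the others are consecutive. We can greedily choose distinct common red neighbours in $\wt L'_j$ for consecutive pairs, treating first the $o(N)$ pairs not contained in $\wt H_j$. This gives a red $C_n$, so in fact $|X_1|\le\half n-1$.

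Each vertex of $X\setminus X_1$ is joined in blue to all but $3\eps N$ vertices of $\wt L_j'$. Any two have at least $(1.2a-o(1))N>\half m$ common blue neighbours there, so $|X\setminus X_1|\le\half m-1$.
\end{proof}

Thus at most $2^{\dim Q_j}M/2$ vertices are attached to $j$. Since the $Q_j$ partition $\{0,1\}^k$, Claim~\ref{c:attach} gives $N\le2^{k-1}M$. This contradiction proves Theorem~A. \qed

\section{Proof of the main result -- Part II}\label{s:C}

We now prove Theorem~C, calling the third colour green. By Theorem~A, we may fix an odd $\ell<\ell_0(1)$ and consider a sequence of colourings of $K_N$ with no forbidden cycle, where $n\to\infty$ and $N=2n+m-3$. Define $a$ and $b$ as before and put $g=\half(3a+b)$, so that $\rho=2a+b=\half$.

Carry out the construction of Claim~\ref{c:pattern} for red and blue alone. This gives a set $V$ of types of total mass $1$, satisfying (P1), with $(*)$ valid for red and blue. Almost all edges between unlinked types are green, and there is no green $C_\ell$. Hence no three types, repetitions allowed, are pairwise unlinked. In particular, every type is linked to itself, and the types not linked to a given type form a pattern with $k=0$.

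Suppose that no type is light. By Lemma~\ref{l:clique} with $X=U$, the types not linked to a given type have mass at most $2a$. So every type is linked to mass at least $1-2a=2s$. Let $\mu(u,v)$ be the sum of $y_\gamma(u)+y_\gamma(v)$ over those colours $\gamma$ in which $u$ and $v$ share a class. Then $\mu\ge1$ on linked pairs and $\mu(u,u)\ge2$, so $\sum_{u,v}|u||v|\mu(u,v)>2s$. But (P1) bounds this sum by $2s$, a contradiction.

So there is a light type $u_1$. Let $V_1$ be the set of types linked to it, and $V_2=V\setminus V_1$. As in Lemma~\ref{l:light}, any light type is linked to mass at most $\rho$. Hence $|V_2|\ge\rho$, and Theorem~B shows that $|V_2|=\rho$ and that $V_2$ contains a light type. This type is linked to all of $V_2$, and therefore to nothing in $V_1$. So $V_1$ is also a pattern with $k=0$ and mass $\rho$.

Theorem~B(ii) now gives sets $K_j=L_j\subseteq V_j$ of light types, for $j=1,2$. Each of these types is linked to all of its own $V_j$, and so to nothing else. Thus every vertex of either $\wt K_j$ is joined in green to all but $o(N)$ vertices of the other. A green edge inside $\wt K_1$ or $\wt K_2$ would then lie on a green $C_\ell$. So would a vertex with more than $\eps N$ green neighbours in each of the two sets, where $\eps=a/20$.

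It follows that every vertex is attached to $1$ or $2$, and that each vertex of $\wt K_j$ is joined in colour $\gamma_j$ to all but $o(N)$ vertices of $\wt K_j$. The proof of Claim~\ref{c:count} for points now applies and gives $N\le2(n+\half m-2)=N-1$. This contradiction proves Theorem~C. \qed

\section{Conclusions}

For $k\ge2$, Theorem~A needs some lower bound on the odd lengths. For example, take a two-colouring of $K_5$ with no monochromatic triangle and replace each vertex by the first colouring of Section~\ref{s:low}. This shows that $R(C_n,C_m,C_3,C_3)>5(n+\half m-2)$, so the formula fails. Our argument gives no explicit values for $\ell_0(k)$ or $N_0$, and so does not identify the finitely many exceptions to \eqref{ferg}.

The mixed-parity problem with three or more even cycles is not settled here. Lemmas~\ref{l:parts} and~\ref{l:clique} depend on there being only two even colours, and would need to be replaced.

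\end{document}
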